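\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\go}{\mathring{\mathfrak g}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\done}{\hfill$\square$}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the classification of integrable modules of
non-zero level for the twisted full toroidal Lie algebra\par}
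\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Eswara Rao and Batra showed that an irreducible integrable module for the
twisted full toroidal Lie algebra, with finite dimensional weight spaces and
non-zero central action, is a highest weight module whose highest weight
space is a module of tensor fields. We give a short self-contained proof,
under fewer assumptions on the automorphisms.
\end{abstract}

\section*{Introduction}

The twisted full toroidal Lie algebra $\tau$ is obtained from a multiloop
algebra in $n+1$ variables by a central extension and the adjunction of vector
fields. Its irreducible integrable modules with finite dimensional weight
spaces and non-zero central action were described by Eswara Rao and Batra
[EB, 9.6 and Theorem 9.7]. Each of them is the irreducible quotient of a module
induced from a highest weight space $T$, and $T$ is built from an irreducible
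$gl_n$-module and an irreducible module for a subalgebra $\go$ of the
underlying simple Lie algebra. The untwisted case had been treated in [JM] and
[EJ], and the case of one automorphism in [FJ].

The proof in [EB] imports three substantial ingredients: maximal weights from
[ES], the action of the central extension on $T$ from the methods of [JM],
[EJ] and [FJ], and the co-finite ideals of a Lie algebra of vector fields from
[E]. It then goes through a long analysis of loop modules. Our purpose is to
prove the theorem using only the PBW theorem, Schur's lemma and the basic
theory of finite dimensional modules for a simple Lie algebra.

The paper is arranged as follows. Sections 1 and 2 contain the definitions. In
Section 3 we observe that every weight space of positive degree is mapped
injectively, by one root vector, into a single finite dimensional space. This
gives both the existence of $T$ and a bound on its multiplicities
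(Theorem 3.4). In Section 4 we consider the commutative algebra of operators
on $T$ generated by the central extension. Its nilradical vanishes, and the
action of the central extension can then be read off (Proposition 4.2). In
Section 5 we pass, as in [EB], to the fibre of $T$ at a point of the torus. The
Euler vector field and one bracket identity show that this fibre is a module
for $gl_n\oplus\go$ (Proposition 5.3). In Section 6 a choice of minimal
dimension replaces the analysis of loop modules, and we obtain the main result,
Theorem 6.4.

Several of the devices are known. The use of weights of minimal length in
Lemma 3.2 is standard in this subject; compare [C]. That central operators are
injective or locally nilpotent is also standard; see Pal's treatment [P] of
the untwisted algebra. For extended Witt algebras, an associativity statement
like Proposition 4.2 is proved in [GLZ]. The two eigenvalue arguments with the
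Euler field are taken from Billig [B], who simplified [E] by first proving that
the action depends polynomially on the exponents. We replace that polynomiality
theorem by the identity (5.3.1), which is of a kind familiar from Jordan's work
on ideals in Lie algebras of derivations [J]. Lemma 6.3 is a case of the loop
module description of graded irreducible modules in [MZ] and [EK]; see also
[BL], and [PE] for its use at level zero. The graded automorphisms in its proof
already appear in [EB]. No result of these papers is assumed below.

\section{Notation and Preliminaries}

\begin{enumerate}

\item[(1.1)] The ground field is $\CC$. Fix $n\ge1$ and a finite dimensional
simple Lie algebra $\fg$. The invariant form $(\,,)$ on $\fg$ is normalized,
as usual, to be a positive multiple of the Killing form. Elements of
$\ZZ^{n+1}$ are written $\bk=(k_0,k)$ with $k\in\ZZ^n$, and
$t^{\bk}=t_0^{k_0}\cdots t_n^{k_n}$. We identify $k$ with $(0,k)$.

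\item[(1.2)] Let $\hG\subseteq\ZZ^{n+1}$ be a subgroup of finite index, and let
$\fg=\bigoplus\fg(\overline{\bk})$ be a grading by $\ZZ^{n+1}/\hG$. The
multiloop algebra is
$$
L(\fg,\sigma)=\bigoplus_{\bk\in\ZZ^{n+1}}\fg(\overline{\bk})\otimes t^{\bk},
$$
and we write $X(\bk)=X\otimes t^{\bk}$. In [EB] the grading is the eigenspace
decomposition for commuting automorphisms $\sigma_0,\dots,\sigma_n$ of orders
$m_0,\dots,m_n$, and $\hG=\bigoplus m_i\ZZ$. We allow any $\hG$ so that the
setting is preserved by a change of co-ordinates.

\item[(1.3)] Put $K(\bk)=\sum_{i=0}^n k_iK_i$. Let $Z$ be spanned by the symbols
$t^{\bs}K_i$ $(\bs\in\hG,\ 0\le i\le n)$, subject to $t^{\bs}K(\bs)=0$. Let $D$
have the basis $t^{\bs}d_i$ $(\bs\in\hG,\ 0\le i\le n)$, where
$d_i=t_i\,\partial/\partial t_i$. Fix $c_1,c_2\in\CC$. The twisted full
toroidal Lie algebra is
$$
\tau=L(\fg,\sigma)\oplus Z\oplus D,
$$
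where $Z$ commutes with $L(\fg,\sigma)\oplus Z$ and
\begin{align*}
[X(\bk),Y(\bl)]&=[X,Y](\bk+\bl)+(X,Y)\,t^{\bk+\bl}K(\bk),\\
[t^{\br}d_i,X(\bk)]&=k_iX(\bk+\br),\\
[t^{\br}d_i,t^{\bs}K_j]&=s_it^{\br+\bs}K_j+\delta_{ij}\,t^{\br+\bs}K(\br),\\
[t^{\br}d_i,t^{\bs}d_j]&=s_it^{\br+\bs}d_j-r_jt^{\br+\bs}d_i
 +(c_2r_is_j-c_1s_ir_j)\,t^{\br+\bs}K(\br).
\end{align*}

\end{enumerate}

\section{Assumptions and integrable modules}

\begin{enumerate}

\item[(2.1)] We assume that $\fg_0=\fg(\overline{\mathbf 0})$ is simple. This
is (3.1.1) of [EB]; the assumptions (3.1.2) and (3.1.3) made there will not be
needed. Let $\fh_0$ be a Cartan subalgebra of $\fg_0$ and put
$H=\fh_0\oplus\sum\CC K_i\oplus\sum\CC d_i$.

A $\tau$-module $V$ is {\em integrable} if it is a direct sum of finite
dimensional $H$-weight spaces $V_\mu$, and $X(\bk)$ is locally nilpotent on $V$
whenever $X$ has a non-zero $\fh_0$-weight. From now on $V$ is irreducible and
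integrable. Each $K_i$ is central and diagonalizable, so it acts by a scalar
$C_i$.

For a root $\alpha$ of $\fg_0$ choose an $sl_2$-triple
$e_\alpha,\alpha^\vee,f_\alpha$, and put
$\kappa_\alpha=(e_\alpha,f_\alpha)=\frac12(\alpha^\vee,\alpha^\vee)>0$.

\item[(2.2)] {\bf Lemma} $V$ is a direct sum of finite dimensional irreducible
$\fg_0$-modules. If $\mu$ is a weight of $V$ and $\bs\in\hG$, then
$$
p=\mu(\alpha^\vee)+\kappa_\alpha\sum_{i=0}^n s_iC_i
$$
is an integer. If $p>0$, then $f_\alpha(-\bs)^p$ is injective on $V_\mu$.

{\bf Proof} The elements $e_\alpha(\bs)$, $\alpha^\vee+\kappa_\alpha K(\bs)$,
$f_\alpha(-\bs)$ form an $sl_2$-triple. Both this $sl_2$ and $\fg_0$ have a
basis of elements acting locally finitely. By the PBW theorem, $V$ is a sum of
finite dimensional modules for either algebra. Now apply complete reducibility
and $sl_2$-theory. \done

\item[(2.3)] {\bf Change of co-ordinates} Suppose that some $C_i$ is non-zero.
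By Lemma 2.2, $\kappa_\alpha\sum s_iC_i\in\ZZ$ for all $\bs\in\hG$, so the
numbers $\kappa_\alpha C_i$ are rational. Hence $\bk\mapsto\sum k_iC_i$ maps
$\ZZ^{n+1}$ onto $C\ZZ$ for some $C>0$. Choose a basis
${\mathbf b}_0,\dots,{\mathbf b}_n$ of $\ZZ^{n+1}$ that is mapped to
$C,0,\dots,0$. Replace $t_i$ by $t^{{\mathbf b}_i}$, $K_i$ by
$K({\mathbf b}_i)$, and the $d_i$ by the basis dual to the ${\mathbf b}_i$. The
brackets (1.3) keep their form. We may therefore assume from now on that
$$
C_0>0,\qquad C_1=\dots=C_n=0.
$$

\end{enumerate}

\section{Existence of highest weight}

\begin{enumerate}

\item[(3.1)] Since $V$ is irreducible, there are $a_0,\dots,a_n\in\CC$ such that
$$
V=\bigoplus_{\nu\in\fh_0^*,\ \bk\in\ZZ^{n+1}}V(\nu,\bk),
$$
where $V(\nu,\bk)$ is the weight space on which $\fh_0$ acts by $\nu$ and $d_i$
by $a_i+k_i$. Choose $a_0$ so that $V(\nu,\bk)\ne0$ for at least one pair with
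$k_0>0$.

\item[(3.2)] {\bf Lemma} The set
$S=\{\nu\mid V(\nu,\bk)\neq0\mbox{ for some }\bk\mbox{ with }k_0>0\}$
is finite. There is an $N$ such that $\dim V(\nu,\bk)\le N$ whenever $k_0>0$.

{\bf Proof} We first show that each $\fg_0$-module
$V[\bl]=\bigoplus_\nu V(\nu,\bl)$ is finite dimensional. In an irreducible
summand take a weight $\nu$ of minimal length. Then $|\nu(\alpha^\vee)|\le1$
for all roots $\alpha$, because $\nu(\alpha^\vee)\ge2$ would make $\nu-\alpha$
a shorter weight. Only finitely many integral weights satisfy these
inequalities, and each has finite multiplicity in $V[\bl]$. So there are
finitely many summands.

Choose representatives $\bl$ of the cosets of $\hG$, all with $l_0\le0$. The
sum $Y$ of the corresponding spaces $V[\bl]$ is finite dimensional. Suppose
$V(\nu,\bk)\neq0$ and $k_0>0$. Write $\bk=\bl+\bs$ with $\bl$ a representative
and $\bs\in\hG$; then $s_0>0$. Take a root $\alpha$ with
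$\nu(\alpha^\vee)\ge0$. By Lemma 2.2 the map
$$
f_\alpha(-\bs):V(\nu,\bk)\longrightarrow V(\nu-\alpha,\bl)\subseteq Y
$$
is injective. Thus $\nu$ is the sum of a root and an $\fh_0$-weight of $Y$,
and we can take $N=\dim Y$. \done

\item[(3.3)] {\bf Triangular decomposition} Choose a dominant element $h$ in
the real span of the co-roots of $\fg_0$, at which no non-zero $\fh_0$-weight
of $\fg$ vanishes. The {\em height} of a weight $(\nu,\bk)$ of $V$, or of
$\tau$, is $(k_0,\nu(h))\in\RR^2$. We order heights lexicographically. The
weight spaces of negative, zero and positive height give
$$
\tau=\tau^-\oplus\tau^0\oplus\tau^+ .
$$
In the setting of [EB] this is the decomposition (6.1) of that paper. Since
$[\tau^0,\tau^+]\subseteq\tau^+$, the space
$$
T=\{v\in V\mid\tau^+v=0\}
$$
is a $\tau^0$-module. Let $M=\Ind_{\tau^0\oplus\tau^+}^{\tau}T$, and let
$M^{rad}$ be the sum of the submodules of $M$ that meet $T$ trivially.

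\item[(3.4)] {\bf Theorem} $T$ is a non-zero irreducible $\tau^0$-module whose
weight spaces have dimension at most $N$, and $V\cong M/M^{rad}$.

{\bf Proof} Fix a root $\alpha$. As $S$ is finite, there is an $\bs\in\hG$ with
$s_0$ so large that
$$
p_\nu:=\nu(\alpha^\vee)+\kappa_\alpha s_0C_0>0
\quad\mbox{and}\quad \nu-p_\nu\alpha\notin S\qquad\mbox{for all }\nu\in S.
$$
Suppose $V(\nu,\bk)\ne0$ and $k_0>0$. By Lemma 2.2,
$V(\nu-p_\nu\alpha,\bk-p_\nu\bs)\neq0$. The definition of $S$ then forces
$k_0\le p_\nu s_0$. So only finitely many heights with $k_0>0$ occur in $V$,
and there is a greatest height.

Weight vectors of the greatest height lie in $T$. Conversely, if $v\in T$ is a
non-zero weight vector, the PBW theorem gives
$$
V=U(\tau^0)v\ \oplus\ \tau^-U(\tau^-)U(\tau^0)v ,
$$
and the second summand has only heights lower than that of $v$. Hence $v$ has
the greatest height, $T$ is the sum of the weight spaces of that height, and
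$T=U(\tau^0)v$. Since $H\subseteq\tau^0$, every non-zero submodule of $T$
contains such a $v$. So $T$ is irreducible, and Lemma 3.2 bounds its
multiplicities.

A submodule of $M$ that meets $T$ trivially has only lower heights, so
$M^{rad}\neq M$. The kernel of the natural surjection $M\to V$ is a maximal
submodule contained in $M^{rad}$, and therefore equals $M^{rad}$. \done

\end{enumerate}

\section{Central action on the highest weight space}

\begin{enumerate}

\item[(4.1)] Put $\Gamma=\hG\cap\ZZ^n$ and $\Lambda=\ZZ^n/\Gamma$. The letters
$r,s$ will denote elements of $\Gamma$. For $u\in\CC^n$ let
$D(u,r)=\sum_{i=1}^nu_it^rd_i$ and $(u,k)=\sum_{i=1}^n u_ik_i$.

Both $\fh_0$ and $d_0$ are central in $\tau^0$, so they act on $T$ by scalars.
Let $\lambda$ be the scalar of $d_0$, and let $a=(a_1,\dots,a_n)$. The weight
decomposition of $T$ is
$$
T=\bigoplus_{k\in\ZZ^n}T_k,\qquad D(u,0)|_{T_k}=(u,k+a),\qquad\dim T_k\le N.
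$$
Let $y_r$ be the operator $C_0^{-1}t^rK_0$ on $T$. Then $y_0=1$ and
\begin{equation}
[D(u,s),y_r]=(u,r)\,y_{r+s}.\tag{4.1.1}
\end{equation}

\item[(4.2)] {\bf Proposition} For all $r,s\in\Gamma$ we have $y_ry_s=y_{r+s}$,
and $t^rK_i$ acts as zero on $T$ for $1\le i\le n$.

{\bf Proof} The elements $t^rK_i$ $(0\le i\le n)$ span an abelian ideal of
$\tau^0$. So they generate a commutative unital algebra of operators
$B=\bigoplus_{r\in\Gamma}B_r\subseteq\End T$, on which $\tau^0$ acts by the
derivations $b\mapsto[x,b]$. Let $\cN$ be the ideal of nilpotent elements of
$B$. It is stable under every derivation $\partial$, because $b^j=0$ gives
$$
0=\partial^j(b^j)\in j!\,(\partial b)^j+bB .
$$
In particular $\cN$ is stable under the $\ad d_i$, and so it is graded.

{\bf Claim 1} $B_0=\CC+\cN_0$.

Let $b\in B_0$. After subtracting a scalar we may assume that $b$ has a
non-zero kernel on some $T_k$. For $x\in\tau^0$ we have
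$b^{j+1}x=xb^{j+1}-(j+1)[x,b]\,b^j$. Thus $\bigcup_j\ker b^j$ is a non-zero
submodule, and equals $T$. Since $\dim T_k\le N$ for all $k$, we get $b^N=0$.

{\bf Claim 2} Each $y_r$ is a unit of $B$.

Let $r\ne0$. By Claim 1 it is enough to show that $b=y_ry_{-r}$ is not in
$\cN$. Choose $u$ with $(u,r)=1$ and let $\partial=\ad D(u,-r)$. Then
$\partial y_r=1$, and therefore
$$
y_{-r}^2=y_{-r}\,\partial b-b\,\partial y_{-r}.
$$
If $b\in\cN$, this gives $y_{-r}\in\cN$ and then $-1=[D(u,r),y_{-r}]\in\cN$,
which is absurd.

{\bf Claim 3} $B_r=\CC y_r$ for all $r$.

The commuting nilpotent operators in $\cN_0$ have a common null vector in any
non-zero $T_k$. By Claim 2, $\cN=B\cN_0$, so $\{v\in T\mid\cN v=0\}$ is
non-zero. It is a submodule because $[\tau^0,\cN]\subseteq\cN$. Hence $\cN=0$,
and $B_r=B_0y_r=\CC y_r$.

We can now write $y_{r+s}=c(r,s)\,y_ry_s$ with non-zero scalars
$c(r,s)=c(s,r)$. A logarithmic derivative turns products into sums and ignores
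scalar factors. Hence
$$
y_r^{-1}[D(u,s),y_r]=(u,r)\,c(r,s)\,y_s
$$
is additive in $r$, for every $u$ and $s$. So for fixed $s$ the map
$r\mapsto c(r,s)\,r$ extends to a linear operator on $\CC^n$. Every non-zero
element of $\Gamma$ is an eigenvector of this operator, so it is a scalar. Thus
$c(r,s)$ does not depend on $r\neq0$. By symmetry it has one value $c$ for all
non-zero $r$ and $s$. For $r\neq0$,
$$
y_r=c\,y_{2r}y_{-r}=c\,y_r\,(c\,y_ry_{-r})=c\,y_r .
$$
So $c=1$, which proves the first assertion.

Finally let $i\geq1$ and $r\neq0$. By Claim 3, $t^rK_i$ acts as $\gamma y_r$
for some $\gamma\in\CC$. Take the bracket with $D(u,-r)$, where $(u,r)=1$. This
gives $\gamma=C_i-u_i\sum_{j=1}^nr_jC_j=0$. For $r=0$ the assertion is
$C_i=0$. \done

\end{enumerate}

\section{Finite dimensional modules}

\begin{enumerate}

\item[(5.1)] For $k\in\ZZ^n$ let $\go_{\overline k}$ be the centralizer of
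$\fh_0$ in $\fg(\overline{(0,k)})$, and put
$\go=\bigoplus_{\overline k\in\Lambda}\go_{\overline k}$. In the setting of
[EB] this is the centralizer of $\fh_0$ in the fixed algebra of $\sigma_0$. Let
$$
R=\bigoplus_{r\in\Gamma}\CC t^r,\qquad
W=\Der R=\bigoplus_{i=1}^nRd_i,\qquad
\cL=Rd_0\oplus\bigoplus_{k\in\ZZ^n}\go_{\overline k}\otimes t^k .
$$
We view $\cL$ as the multiloop algebra of $\go\oplus\CC d_0$, with $d_0$
central of degree $\overline 0$. Both $W$ and $\cL$ are $R$-modules by
multiplication of coefficients.

The algebra $\tau^0$ is spanned by $W$, $\cL$ and the $t^rK_i$. By
Proposition 4.2, $T$ is a module for the associative algebra $R$, with $t^r$
acting as $y_r$. All terms $t^rK(k)$ with $k\in\ZZ^n$ act as zero. So (1.3)
shows that $T$ is a module for $W\ltimes\cL$, that $\cL$ acts $R$-linearly, and
that
$$
\xi(fv)=\xi(f)v+f(\xi v)\qquad(\xi\in W,\ f\in R,\ v\in T).
$$

Let $\fm$ be the ideal of $R$ generated by all $t^r-1$, and put
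$$
L_p=\fm^{p+1}W\oplus\fm^p\cL\qquad(p\ge0).
$$
Then $L_0=\fm W\ltimes\cL$ is a $\Lambda$-graded Lie algebra, with $\fm W$ in
degree $\overline0$. Elements of $\fm W$ preserve every power of $\fm$, and it
follows that each $L_p$ is a graded ideal of $L_0$. A non-zero graded module is
called {\em graded irreducible} if it has no non-zero proper graded submodule.

\item[(5.2)] {\bf Lemma} $F=T/\fm T$ is a finite dimensional, $\Lambda$-graded
irreducible $L_0$-module. The projection $\pi:T\to F$ maps each $T_k$
bijectively onto $F_{\overline k}$.

{\bf Proof} By (5.1), $\fm T$ is stable under $L_0$. As an $R$-module,
$\bigoplus_{r}T_{k+r}\cong R\otimes T_k$. This gives the grading of $F$, the
bijections, and $\dim F<\infty$. Put $I(u,r)=D(u,r)-D(u,0)\in\fm W$. For
$v\in T_k$ and $x\in\cL$ we have
\begin{equation}
\begin{gathered}
\pi(D(u,r)v)=(u,k+a)\,\pi(v)+I(u,r)\,\pi(v),\\
\pi(xv)=x\,\pi(v),\qquad\pi(y_rv)=\pi(v).
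\end{gathered}\tag{5.2.1}
\end{equation}
So if $F'$ is a graded submodule of $F$, then
$\bigoplus_k\{v\in T_k\mid\pi(v)\in F'\}$ is a $\tau^0$-submodule of $T$ with
image $F'$. Hence $F'$ is $0$ or $F$. \done

\item[(5.3)] {\bf Proposition} $L_1$ acts as zero on $F$.

{\bf Proof} Take a basis $b_1,\dots,b_n$ of $\Gamma$. Put $z_i=t^{b_i}-1$ and
$\partial_i=\partial/\partial z_i$. Then $\fm=(z_1,\dots,z_n)$ and
$W=\bigoplus R\partial_i$. Let $E=\sum z_i\partial_i\in\fm W$ be the Euler
field, and let $J$ be the annihilator of $F$ in $L_0$, which is an ideal.

{\bf Claim} $L_p\subseteq J$ for large $p$.

The fields $\eta=z_i^q\partial_j$ and $z_j\eta$ are eigenvectors of $\ad E$,
with eigenvalues $q-1$ and $q$. On $\End F$ the operator $\ad E$ has finitely
many eigenvalues. So we can fix $q\geq1$ such that $\eta$ and $z_j\eta$ lie in
$J$ for all $i,j$. For every $f\in R$ it follows that
\begin{equation}
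2fz_i^{2q}\partial_j=[\eta,\,z_jf\eta]-[z_j\eta,\,f\eta]\in J.\tag{5.3.1}
\end{equation}
Hence $\fm^pW\subseteq J$ for $p\geq2qn$. The $R$-module $\cL$ is generated by
the elements $X\otimes t^k$ with $k\neq0$. For $f\in\fm^p$ and $(u,k)=1$ we
have $X\otimes ft^k=[fD(u,0),X\otimes t^k]\in J$. So $\fm^p\cL\subseteq J$ as
well, which proves the claim.

By the Leibniz rule, $E(f)\equiv pf$ modulo $\fm^{p+1}$ for $f\in\fm^p$. Also
$[E,\partial_i]=-\partial_i$ and $[E,\cL]\subseteq\fm\cL$. Therefore
$$
[E,x]\equiv px\pmod{L_{p+1}}\qquad(x\in L_p).
$$
Suppose $p\ge1$ and $L_{p+1}\subseteq J$. Then the elements of $L_p$ raise
eigenvalues of $E$ on $F$ by $p$. So they kill an eigenvector whose eigenvalue
has the greatest real part. The vectors killed by the graded ideal $L_p$ thus
form a non-zero graded submodule, and $L_p\subseteq J$ by Lemma 5.2.
Descending induction on $p$ finishes the proof. \done

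\item[(5.4)] We now identify $L_0/L_1$. The map $X\otimes t^k\mapsto X$ gives
$\cL/\fm\cL\cong\go\oplus\CC d_0$. The fields $z_i\partial_j$ give a basis of
$\fm W/\fm^2W$, and they act on $\fm/\fm^2$ as matrix units. So
$\fm W/\fm^2W\cong gl(\fm/\fm^2)$. Identify $\fm/\fm^2$ with $\CC^n$ by
$t^s-1\mapsto s$. Then $I(u,r)$ acts by $s\mapsto(u,s)r$, so its image in
$gl_n$ is $\sum_{i,j}u_ir_jE_{ji}$, where the $E_{ji}$ are the standard matrix
units. Since $[\fm W,\cL]\subseteq\fm\cL$, we obtain a direct sum of Lie
algebras
$$
L_0/L_1\cong gl_n\oplus\go\oplus\CC d_0 .
$$
Thus $F$ is a graded module for $\fk=gl_n\oplus\go$, with $gl_n$ in degree
$\overline0$, and every $t^rd_0$ acts on $F$ by $\lambda$.

\end{enumerate}

\section{Final Theorem}

\begin{enumerate}

\item[(6.1)] Let $G$ be a quotient group of $\Lambda$, and write $[k]$ for the
image of $k\in\ZZ^n$ in $G$. The grading of $\fk$ induces a $G$-grading. For a
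finite dimensional $G$-graded $\fk$-module $U$ put
$$
T(U)=\bigoplus_{k\in\ZZ^n}U_{[k]}\otimes t^k ,
$$
and let the elements of $\tau^0$ operate on this space by
\begin{equation}
\begin{aligned}
D(u,r)(w\otimes t^k)&=\Big((u,k+a)w+\sum_{i,j}u_ir_jE_{ji}w\Big)\otimes t^{k+r},\\
X(l)(w\otimes t^k)&=Xw\otimes t^{k+l}\qquad(X\in\go_{\overline l}),\\
t^rd_0\,(w\otimes t^k)&=\lambda\,w\otimes t^{k+r},\\
t^rK_0\,(w\otimes t^k)&=C_0\,w\otimes t^{k+r},\\
t^rK_i\,(w\otimes t^k)&=0\qquad(1\le i\le n).
\end{aligned}\tag{6.1.1}
\end{equation}
We write $T\cong T(U)$ if some linear bijection carries the action of $\tau^0$
on $T$ to these operators. In that case (6.1.1) is automatically a module
structure.

\item[(6.2)] {\bf Proposition} $T\cong T(F)$, where $G=\Lambda$.

{\bf Proof} Send $v\in T_k$ to $\pi(v)\otimes t^k$. This map is bijective by
Lemma 5.2. The formulas (6.1.1) follow from (5.2.1), (5.4) and
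Proposition 4.2. \done

\item[(6.3)] {\bf Lemma} Among the pairs $(G,U)$ with $T\cong T(U)$, take one
with $\dim U$ minimal. Then $U$ is irreducible as an ungraded $\fk$-module.

{\bf Proof} A graded submodule $U'$ of $U$ gives a submodule $T(U')$ of $T(U)$.
So $U$ is graded irreducible. Let each character $\chi$ of $G$ act on $U_g$ by
the scalar $\chi(g)$. These operators normalize the action of $\fk$, so they
permute the irreducible submodules of $U$. The sum of these submodules is
therefore graded, and equals $U$. Thus $U$ is completely reducible, and it
remains to prove that $\End_{\fk}U=\CC$.

The algebra $\End_{\fk}U$ is $G$-graded. By graded irreducibility, its non-zero
homogeneous elements are invertible, and those of degree zero are scalars.
Suppose it contains an element $\theta\neq0$ whose degree $g$ has order $e>1$.
Rescale $\theta$ so that $\theta^e=1$. For each $k$,
$$
\bigoplus_{j=0}^{e-1}U_{[k]+jg}=\bigoplus_{j=0}^{e-1}\theta^jU_{[k]}
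\cong\CC[\theta]/(\theta^e-1)\otimes U_{[k]} .
$$
Hence the $\fk$-module $U''=U/(\theta-1)U$ is graded by $G/\langle g\rangle$,
and $U_{[k]}$ projects bijectively onto the corresponding component of $U''$.
This gives $T\cong T(U)\cong T(U'')$ with $\dim U''=\frac1e\dim U$, contrary to
minimality. \done

\item[(6.4)] {\bf Theorem} ([EB, 9.6 and Theorem 9.7]) Assume that $\fg_0$ is
simple. Let $V$ be an irreducible integrable $\tau$-module with finite
dimensional weight spaces, on which $K_0$ acts by $C_0>0$ and $K_1,\dots,K_n$
act by zero. Then there exist $a\in\CC^n$, $\lambda\in\CC$, a quotient $G$ of
$\Lambda$, a finite dimensional irreducible $gl_n$-module $V_1$, and a finite
dimensional irreducible $\go$-module $V_2$ with a compatible $G$-grading, such
that the highest weight space of $V$ is the irreducible $\tau^0$-module
$$
T\cong\bigoplus_{k\in\ZZ^n}V_1\otimes V_{2,[k]}\otimes t^k
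$$
with the action (6.1.1), and
$$
V\cong M/M^{rad},\qquad M=\Ind_{\tau^0\oplus\tau^+}^{\tau}T .
$$
After a change of co-ordinates, the same holds whenever some $K_i$ acts
non-trivially.

{\bf Proof} Take $(G,U)$ as in Lemma 6.3, and let $V_1$ be an irreducible
$gl_n$-submodule of $U$. Since $gl_n$ preserves each $U_g$ and commutes with
$\go$, the space
$$
V_2=\Hom_{gl_n}(V_1,U)=\bigoplus_{g\in G}\Hom_{gl_n}(V_1,U_g)
$$
is a non-zero $G$-graded $\go$-module. The evaluation map
$V_1\otimes V_2\to U$ is a homomorphism of graded $\fk$-modules. It is
injective by Schur's lemma. As $U$ is irreducible, it is also surjective, and
$V_2$ is irreducible. Hence $T\cong T(V_1\otimes V_2)$. The remaining
assertions are Theorem 3.4 and (2.3). \done

\item[(6.5)] {\bf Remark} The group $G$ plays the role of $\Lambda_p$ in
[EB, 9.6]. As in [EB], the theorem gives the form of every irreducible
integrable module of non-zero level. It does not assert that every choice of
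the data yields an integrable module.

The intermediate Theorem 8.7 of [EB] also states that the irreducible
constituents of $F$ are mutually isomorphic. This is neither used nor claimed
here. It does not follow from graded irreducibility alone, as the
$\ZZ/2\ZZ$-graded module $\CC[X]/(X^2-1)$ for the one dimensional Lie algebra
$\CC X$ shows.

\end{enumerate}

\begin{thebibliography}{GLZ}

\bibitem[B]{B} Billig, Y., \emph{Jet modules}, Canad. J. Math. {\bf 59} (2007),
712--729; arXiv:math/0412119.

\bibitem[BL]{BL} Billig, Y. and Lau, M., \emph{Thin coverings of modules},
J. Algebra {\bf 316} (2007), 147--173.

\bibitem[C]{C} Chari, V., \emph{Integrable representations of affine
Lie-algebras}, Invent. Math. {\bf 85} (1986), 317--335.

\bibitem[E]{E} Eswara Rao, S., \emph{Partial classification of modules for Lie
algebra of diffeomorphisms of $d$-dimensional torus}, J. Math. Phys. {\bf 45}
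(2004), 3322--3333.

\bibitem[EB]{EB} Eswara Rao, S. and Batra, P., \emph{On integrable modules for
the twisted full toroidal Lie algebra}, J. Lie Theory {\bf 28} (2018), 79--105.
Numbering refers to arXiv:1509.02759.

\bibitem[EJ]{EJ} Eswara Rao, S. and Jiang, C., \emph{Classification of
irreducible integrable representations for the full toroidal Lie algebras},
J. Pure Appl. Algebra {\bf 200} (2005), 71--85.

\bibitem[EK]{EK} Elduque, A. and Kochetov, M., \emph{Graded simple modules and
loop modules}, arXiv:1601.03008.

\bibitem[ES]{ES} Eswara Rao, S. and Sharma, S. S., \emph{Integrable modules for
Lie tori}, J. Pure Appl. Algebra {\bf 220} (2016), 1074--1095.

\bibitem[FJ]{FJ} Fu, J. and Jiang, C., \emph{Integrable representations for the
twisted full toroidal Lie algebras}, J. Algebra {\bf 307} (2007), 769--794.

\bibitem[GLZ]{GLZ} Guo, X., Liu, G. and Zhao, K., \emph{Irreducible
Harish-Chandra modules over extended Witt algebras}, Ark. Mat. {\bf 52} (2014),
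99--112.

\bibitem[J]{J} Jordan, D. A., \emph{On the ideals of a Lie algebra of
derivations}, J. London Math. Soc. (2) {\bf 33} (1986), 33--39.

\bibitem[JM]{JM} Jiang, C. and Meng, D., \emph{Integrable representations for
generalized Virasoro-toroidal Lie algebras}, J. Algebra {\bf 270} (2003),
307--334.

\bibitem[MZ]{MZ} Mazorchuk, V. and Zhao, K., \emph{Graded simple Lie algebras
and graded simple representations}, arXiv:1504.05114.

\bibitem[P]{P} Pal, S., \emph{Classification of irreducible Harish-Chandra
modules over full toroidal Lie algebras and higher-dimensional Virasoro
algebras}, arXiv:2203.06148.

\bibitem[PE]{PE} Pal, S. and Eswara Rao, S., \emph{Classification of level zero
irreducible integrable modules for twisted full toroidal Lie algebras},
arXiv:2009.09479.

\end{thebibliography}

\end{document}
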